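# Existence, uniqueness and conservation of mass for zero-range processes with arbitrary jump rates

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the zero-range process on $\mathbb Z^d$, a site holding $n$ particles expels one of them at rate $g(n)$. Existing constructions of the infinite system require $g$ to be Lipschitz or non-decreasing. We construct the process for every function $g$, in every dimension and for every finite-range jump law. It is a strong Markov process on the set of configurations whose mass grows at most linearly along lattice animals, and it is the only solution of its defining equation in that class. We also prove that the density of a translation-invariant initial law is conserved. For non-decreasing $g$ and any jump law, this settles a question left open by Andjel, Armendáriz and Jara. Uniqueness is proved by treating the disagreement between two solutions as an infection, following an idea of Madeira, Ortgiese and Penington.

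## 1 Introduction

The zero-range process was introduced by Spitzer [14] and is one of the basic conservative particle systems. Particles sit on the sites of $\mathbb Z^d$. A site with $n$ particles sends one of them away at rate $g(n)$, and the displacement has a fixed law $p$. With finitely many particles this is a Markov chain, whatever $g$ is. With infinitely many, particles or information may arrive from infinity in finite time, and it is not clear that the rules define a process.

The classical constructions [9, 11, 2] cover rates with bounded increments. Faster growth was treated by Balázs, Rassoul-Agha, Seppäläinen and Sethuraman [4] and by Andjel, Armendáriz and Jara [3]. Both papers assume that $g$ is non-decreasing, and both use the resulting monotonicity throughout. To our knowledge, two questions have remained open.

* Is there a well-defined process for a general rate function, even when it starts from one particle per site?
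* For non-decreasing $g$, the process of [3] can start from any translation-invariant law of finite density, and the density cannot increase. Can mass be lost?

We answer the first question positively for every $g$ and every finite-range $p$. We answer the second negatively for every $p$.

A similar difficulty arises in the recent construction of the spatial Muller's ratchet by Madeira, Ortgiese and Penington [12]. That system also has unbounded rates and is not monotone. They view the disagreement between two copies as an infection. In a crowded deme the infection can be passed on arbitrarily fast, but each such transmission has a price: the transmitting particle cannot transmit again until an event of bounded rate revives it. A long chain of transmissions therefore contains many events of bounded rate, and a first moment bound excludes it.

The argument in [12] needs deaths to outweigh births at high density, and a conservative system has no such mechanism. We show that a different price is available. A site that transmits quickly must still hold many particles a moment later, and a path does not carry enough mass to pay this at most of its sites.

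**Structure of the article.** Section 2 defines the model and states the results. Section 3 explains the difficulty, compares with earlier work and outlines the proofs. Section 4 bounds the density uniformly over finite systems. Section 5 constructs the process, using an estimate on the spread of infection that is proved in Section 6. Section 7 proves conservation of mass. The appendix contains two standard lemmas and an example.

**Notation.** We write $|x|$ for the supremum norm, $B_R=\{x\in\mathbb Z^d:|x|\le R\}$, and $|\Gamma|$ for the cardinality of a set. For $f:\mathbb Z^d\to[0,\infty)$ we put $f(\Gamma)=\sum_{x\in\Gamma}f(x)$. A configuration is an element of $\mathbb N_0^{\mathbb Z^d}$, and it is *finite* if it has finitely many particles. A function of the configuration is *local* if it depends on finitely many sites. Constants may always depend on $d$, $p$ and $g$.

## 2 Model description and main results

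**Assumption 1 (Rates).** The function $g:\mathbb N_0\to[0,\infty)$ satisfies $g(0)=0$, and $p$ is a probability measure on $\mathbb Z^d\setminus\{0\}$.

**Assumption 2 (Range).** The support of $p$ is contained in $B_r$ for some $r\in\mathbb N$.

The formal generator is
$$\mathcal Lf(\eta)=\sum_{x,z\in\mathbb Z^d}g(\eta(x))\,p(z)\,\big(f(\eta-e_x+e_{x+z})-f(\eta)\big),$$
where $e_x$ is the configuration with a single particle at $x$.

Let $(\mathcal N_x)_{x\in\mathbb Z^d}$ be independent Poisson point processes on $(0,\infty)^2\times\mathbb Z^d$ with intensity $dt\,dh\,p(dz)$. Consider a family of càdlàg paths $t\mapsto\eta_t(x)\in\mathbb N_0$. An atom $(t,h,z)$ of $\mathcal N_x$ is *used* if $h\le g(\eta_{t-}(x))$, and it *points to* $x+z$. Let $u_t(x)$ be the number of used atoms of $\mathcal N_x$ up to time $t$. Let $A_t(x)$ be the number of used atoms up to time $t$ that point to $x$. The family is a *solution* if, for every $x$,
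$$\eta_t(x)=\eta_0(x)-u_t(x)+A_t(x)\qquad\text{for all }t\ge0.\tag{2.1}$$

A finite initial configuration gives a solution in the obvious way, namely the finite zero-range process. For a configuration $\eta$ and a finite set $\Lambda$, let $\eta^\Lambda_t$ be this process started from $\eta\mathbb 1_\Lambda$. We abbreviate $\eta^{B_n}_t$ to $\eta^n_t$.

Under Assumption 2, call $x$ and $y$ *neighbours* if $0<|x-y|\le r$, and put $D=(2r+1)^d$. An *animal* is a finite set that contains $0$ and is connected for this relation. For $f\ge0$ define
$$\|f\|_n=\sup\Big\{\frac{f(\Gamma)}{|\Gamma|}:\ \Gamma\text{ an animal},\ |\Gamma|\ge n\Big\},\qquad\|f\|=\|f\|_1 .$$
Any smaller animal extends to one of size $n$, so $\|f\|\le n\|f\|_n$. Our state space is
$$\mathcal S=\{\eta:\|\eta\|<\infty\}.$$
It is translation invariant and does not depend on $r$. It contains all bounded configurations. By [6], it contains almost every i.i.d. configuration with a finite moment of order $d+\varepsilon$ for some $\varepsilon>0$. For $d=1$ it consists of the configurations with bounded Cesàro means.

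**Theorem 2.1.** *Suppose Assumptions 1 and 2 hold, and let $\eta\in\mathcal S$.*

1. *Almost surely, for every $x$ and $T$, the path $(\eta^n_t(x))_{t\le T}$ is the same for all large $n$. The limit $(\eta_t)_{t\geq0}$ is a solution and satisfies*
$$\sup_{t\le T}\|\eta_t\|<\infty\qquad\text{for every }T.\tag{2.2}$$
2. *Almost surely, no other solution starting from $\eta$ satisfies (2.2).*
3. *The limit is a strong Markov process on $\mathcal S$. For every bounded local $f$, the process $f(\eta_t)-\int_0^t\mathcal Lf(\eta_s)\,ds$ is a martingale.*

The second theorem gives estimates that are uniform in the initial condition.

**Theorem 2.2.** *Suppose Assumptions 1 and 2 hold. For all $\alpha,T>0$ there are $K,C,c>0$ such that the following hold whenever $\|\eta\|\le\alpha$ and $\|\eta'\|\le\alpha$.*

1. *We have $\mathbb E[u_T(0)]\le C$, and $\mathbb P(\sup_{t\le T}\|\eta_t\|_n>K)\le Ce^{-n}$ for all $n\in\mathbb N$.*
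2. *If $\eta=\eta'$ on $B_R$, then the solutions driven by the same point processes satisfy*
$$\mathbb P\big(\eta_t(x)\ne\eta'_t(x)\text{ for some }x\in B_{cR}\text{ and }t\le T\big)\le Ce^{-cR}.$$

In particular, if $\eta$ is bounded then $\sup_{t\le T}\eta_t(x)$ has an exponential tail, uniformly in $x$.

**Corollary 2.3.** *Suppose in addition that $g(n)>0$ for $n\ge1$. Let $\lambda>0$ be smaller than the radius of convergence of $\sum_n\lambda^n/(g(1)\cdots g(n))$. Then the product measure with marginals proportional to $\lambda^n/(g(1)\cdots g(n))$ is carried by $\mathcal S$ and is invariant.*

If $g$ is non-decreasing, then $\eta^\Lambda_t$ and its set of used atoms increase with $\Lambda$. Indeed, an atom used by the smaller configuration is also used by the larger one. An atom used only by the larger one sits at a site where the two differ. In this case $\eta_t=\lim_n\eta^n_t$ exists in $(\mathbb N_0\cup\{\infty\})^{\mathbb Z^d}$ for every $p$ and $\eta$. This is the process studied in [3].

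**Theorem 2.4.** *Suppose Assumption 1 holds. Let $\eta$ be independent of the point processes, with a translation-invariant law and $\rho=\mathbb E[\eta(0)]<\infty$. Assume that either*

* *(a) $g$ is non-decreasing, or*
* *(b) Assumption 2 holds and $\eta\in\mathcal S$ almost surely.*

*Then almost surely each site receives finitely many particles in each bounded time interval, and $\mathbb E[\eta_t(0)]=\rho$ for all $t\ge0$.*

**Remark 2.5.**

(i) For $d=1$, no larger state space works for all $g$ and $p$. See Proposition A.3.

(ii) The proofs of Theorems 2.1 and 2.2 use only two properties of the rates. The decision to jump depends on the state of the departure site, and the total departure rate is bounded by a function of the number of particles there. They therefore also apply to site-dependent rates with a common bound, and to several species with a common jump law.

(iii) The constant $c$ in Theorem 2.2 depends on $T$, and we do not claim a bound on the speed of propagation that is uniform in time. For non-monotone $g$, we do not prove uniqueness when $p$ has infinite range or when $\eta\notin\mathcal S$.

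## 3 Discussion

### 3.1 Non-monotonicity

Suppose $g(k+1)<g(k)$. Take two configurations that differ only at $x$, where they have $k$ and $k+1$ particles. At rate $g(k)-g(k+1)$, only the smaller one makes a jump from $x$. The order between them is then lost, and their $\ell^1$ distance increases from $1$ to $3$.

This rate can be any function of $k$. Thus the finite systems need not increase with the volume, and a Gronwall argument for their distance does not close. Moment bounds would not help, since $g$ may grow faster than the tails they provide decay.

### 3.2 Comparison with the literature

The constructions of Liggett [11] and Andjel [2] rest on a Lipschitz estimate for the semigroup, which needs $\sup_n|g(n+1)-g(n)|<\infty$. The paper [4] treats totally asymmetric nearest-neighbour jumps on $\mathbb Z$, with non-decreasing rates of at most exponential growth.

The closest work is [3], where $g$ is also non-decreasing. Very fast growth is allowed there in two situations: for translation-invariant initial laws of finite density, and for nearest-neighbour jumps on $\mathbb Z$. More general dynamics are covered under a restriction on the growth of $g$. Theorem 2.1 has no monotonicity or growth condition, and allows deterministic initial conditions in every dimension. On the other hand, it requires $p$ to be translation invariant and of finite range.

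We borrow several ideas.

* From [12] we take the view of disagreement as an infection. That paper also controls the density through a monotone auxiliary process, then bounds the spread of disagreement by charging for fast transmissions. The counting of infection paths goes back to Kesten and Sidoravicius [10].
* Stacks of instructions and the least action principle come from Diaconis and Fulton [7]; see also Rolla and Sidoravicius [13].
* The observation that a toppled cluster must have started with a large mass is used for sandpiles by Fey, Meester and Redig [8].
* Section 7 passes from finitely many visits per site to finitely many steps per particle. This principle is due to Amir and Gurel-Gurevich [1] for activated random walks; see also [5].

### 3.3 Overview of the proofs

Fix a level $m$, and cut time into slices so short that a site with at most $m$ particles jumps about once per slice. A site that exceeds $m$ during a slice is called *crowded*. It may jump at any speed, but it ends the slice with almost $m$ particles. If $\|\eta_t\|$ is much smaller than $m$, crowded sites therefore make up only a small part of each large animal. Most steps of an infection path are then slow, and a long path is unlikely. This gives convergence and uniqueness.

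The main task is to bound $\|\eta_t\|$. A direct iteration over slices fails, because the slices shrink as the bound grows. Instead we compare with a monotone process with rates $\bar g\ge g$. Its occupation numbers do not dominate ours, but its *numbers of jumps* do. After an initial rearrangement, it stays below a product measure at all times, so its slices have a fixed length. Finally, we let our configuration catch up with the auxiliary one slice by slice, and track how much mass can leave a given animal.

### 3.4 Glossary

| Notation | Meaning | Defined in |
|---|---|---|
| $u_t(x)$, $A_t(x)$ | departures from and arrivals at $x$ | Section 2 |
| $\Vert f\Vert_n$ | largest average of $f$ over animals of size at least $n$ | Section 2 |
| $\bar g$, $a_0$ | monotone majorant of $g$; the constant $3+2\log D$ | Section 4 |
| $N^j(x)$ | number of slow atoms at $x$ in slice $j$ | Section 4.1 |
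| $\xi^v$ | configuration after the topplings $v$ | (4.2) |
| $\chi$, $w$, $\sigma_t$ | capacities, initial topplings, auxiliary process | Section 4.2 |

## 4 Density estimates

The aim of this section is the following bound.

**Proposition 4.1.** *Suppose Assumptions 1 and 2 hold. For all $\alpha,T>0$ there are $K=K(\alpha,T)$ and $C=C(\alpha,T)$ such that the finite process started from any finite $\xi$ with $\|\xi\|\le\alpha$ satisfies*
$$\mathbb P\Big(\sup_{t\le T}\|\eta_t\|_n>K\Big)\le Ce^{-n}\quad\text{for all }n\in\mathbb N,\qquad\text{and}\qquad\mathbb E[u_T(0)]\le C.$$

Put $\bar g(0)=0$ and $\bar g(n)=\max\{n,g(1),\dots,g(n)\}$ for $n\geq1$. Then $\bar g$ is non-decreasing and $\bar g\ge g$. Put also $a_0=3+2\log D$.

### 4.1 Crowded sites

Fix a level $m\in\mathbb N$ and let $\delta=1/\bar g(m)\le1$. *Slice $j$* is the time interval $((j-1)\delta,j\delta]$. An atom is *slow* if its coordinate $h$ is at most $\bar g(m)$. Let $N^j(x)$ be the number of slow atoms at $x$ in slice $j$. These variables are i.i.d. Poisson with mean $1$, so Lemma A.1 gives
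$$\mathbb P(\|N^j\|_n>a_0)\le2e^{-n}.\tag{4.1}$$
A site is *crowded* in slice $j$ if it holds more than $m$ particles at some time in $[(j-1)\delta,j\delta]$.

**Lemma 4.2.** *Suppose that $x$ loses particles one at a time, and only at atoms with $h\le\bar g(\eta_{t-}(x))$. If $x$ is not crowded in slice $j$, then all its departures in that slice occur at slow atoms. If it is crowded, then $\eta_{j\delta}(x)+N^j(x)\ge m$.*

*Proof.* The first claim holds because $\bar g$ is non-decreasing. For the second, we may assume $\eta_{j\delta}(x)\le m$. Let $s$ be the last time in the slice with $\eta_{s-}(x)>m$. Then $\eta_s(x)\ge m$, and every later departure in the slice occurs at a slow atom. ∎

### 4.2 The auxiliary process

Assumption 2 is not used in this subsection. Fix a finite configuration $\xi$. Give each site $x$ a stack of *instructions* $\omega(x,1),\omega(x,2),\dots$, all independent with law $p$. The $i$th *toppling* of $x$ moves a particle from $x$ to $x+\omega(x,i)$. For a finitely supported $v:\mathbb Z^d\to\mathbb N_0$, toppling each site $y$ exactly $v(y)$ times produces
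$$\xi^v(x)=\xi(x)-v(x)+\sum_y\big|\{i\le v(y):y+\omega(y,i)=x\}\big|.\tag{4.2}$$
This may be negative. Directly from (4.2),
$$u\le v\ \text{ and }\ u(x)=v(x)\quad\Longrightarrow\quad\xi^u(x)\le\xi^v(x).\tag{4.3}$$
At each site, $u\vee v$ equals $u$ or $v$. Hence (4.3) gives
$$\xi^u\ge0\ \text{ and }\ \xi^v\ge0\quad\Longrightarrow\quad\xi^{u\vee v}\ge0.\tag{4.4}$$

For $\phi>0$, let $\nu_\phi$ be the product measure with marginals proportional to $\phi^n/(\bar g(1)\cdots\bar g(n))$. Let $\chi\sim\nu_\phi$ be independent of the stacks. We call $\chi(x)$ the *capacity* of $x$. Since $\bar g(n)\ge n$, the variable $\chi(0)$ has all exponential moments. The form of the weights also gives
$$\mathbb E[\bar g(\chi(0))]=\phi,\qquad\lim_{\phi\to\infty}\mathbb P(\chi(0)<b)=0\quad\text{for each }b.\tag{4.5}$$

We first move the particles until they fit into the capacities.

**Lemma 4.3.** *Almost surely there is a finitely supported $w$ with the following properties.*

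1. *We have $0\le\xi^w\le\chi$, and $\xi^w(x)=\chi(x)$ whenever $w(x)>0$.*
2. *For fixed stacks and capacities, $w$ is non-decreasing in $\xi$.*
3. *Given $\chi$, $w$ and the instructions used by $w$, the remaining instructions are i.i.d. with law $p$.*

*Proof.* Take the first site, in a fixed enumeration, that is above its capacity, and topple it. If the moved particle lands on a site that is now above its capacity, topple that site, and continue in the same way.

Given $\chi$ and the past, the moved particle follows a random walk with step law $p$. Such a walk visits infinitely many sites. So, for almost every $\chi$, the walk from any starting point almost surely reaches a site whose capacity exceeds the total number of particles. The round therefore ends, and it lowers the total excess over the capacities by one. We repeat until no excess is left, and let $w$ count the topplings.

A site that has toppled never falls below its capacity afterwards, which gives (1). Each instruction is read only when it is used, which gives (3).

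For (2), we first note that $w\le v$ whenever $\xi^v\le\chi$. Otherwise, consider the first toppling that takes the count above $v$, say at $x$. Just before it, (4.3) shows that $x$ holds at most $\xi^v(x)\le\chi(x)$ particles, which is impossible. Now if $\xi\le\tilde\xi$, then the function $\tilde w$ built from $\tilde\xi$ satisfies $\xi^{\tilde w}\le\tilde\xi^{\tilde w}\le\chi$. Hence $w\le\tilde w$. ∎

Next, give each site an independent Poisson process of atoms $(t,h)$ with intensity $dt\,dh$. Define $u_t$ and $v_t$ as follows. We start from $u_0=0$ and $v_0=w$. At an atom $(t,h)$ of the site $x$:

* $u(x)$ increases by one if $h\le g(\xi^{u_{t-}}(x))$;
* $v(x)$ increases by one if $h\le\bar g(\xi^{v_{t-}}(x))$.

Each of the two processes always reads an instruction that it has not read before. Therefore $\eta_t=\xi^{u_t}$ is the finite zero-range process with rates $g$, and $u_t$ counts its departures. By Lemma 4.3(3), $\sigma_t=\xi^{v_t}$ is a finite zero-range process with rates $\bar g$, started from $\xi^w\le\chi$.

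**Lemma 4.4.** *Almost surely, $u_t\le v_t$ for all $t$. Moreover, $\mathbb E[f(\sigma_t)]\le\mathbb E[f(\chi)]$ for every $t$ and every non-negative, non-decreasing local function $f$.*

*Proof.* Both processes jump finitely often in bounded time intervals. The inequality can first fail only at an atom $(t,h)$ of a site $x$ with $u_{t-}(x)=v_{t-}(x)$ and $h\le g(\eta_{t-}(x))$. By (4.3) we then have $\eta_{t-}(x)\le\sigma_{t-}(x)$. So $h\le\bar g(\sigma_{t-}(x))$, and $v(x)$ increases as well. The second claim is Lemma A.2. ∎

### 4.3 Proof of Proposition 4.1

The statement depends only on the law of the process, so we may use the construction of Section 4.2.

*Step (1): choice of parameters.* Let $b=4D\alpha$. By (4.5), we can fix $\phi$ so large that $\mathbb E[\exp(4Da_0\mathbb 1_{\{\chi(0)<b\}})]\le e^2$. Lemma A.1 then gives
$$\mathbb P\Big(\|\mathbb 1_{\{\chi<b\}}\|_n>\frac1{4D}\Big)\le2e^{-n}.\tag{4.6}$$
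Let $a=\log\mathbb E[e^{\chi(0)}]+1+2\log D$. By Lemmas 4.4 and A.1,
$$\mathbb P(\|\sigma_t\|_n>a)\le2e^{-n}\qquad\text{for every }t.\tag{4.7}$$
Choose an integer $m\ge2D(a+a_0)$, and put $\delta=1/\bar g(m)$ and $k=\lceil T/\delta\rceil$. Let $E_n$ be the event that
$$\|\mathbb 1_{\{\chi<b\}}\|_n\le\frac1{4D},\qquad\|\sigma_{j\delta}\|_n\le a,\qquad\|N^j\|_n\le a_0\qquad(1\le j\le k).$$
By (4.1), (4.6) and (4.7), we have $\mathbb P(E_n^c)\le(4k+2)e^{-n}$.

*Step (2): enlarging an animal.* Let $\mathcal T_0=\{x:w(x)>0\}$. For $1\le j\le k$, let $\mathcal T_j$ be the set of sites that are crowded for $\sigma$ in slice $j$. All these sets are finite.

Take an animal $\Gamma$ with $|\Gamma|\ge n$, and put $\Gamma_{-1}=\Gamma$. For $0\le j\le k$, let $\Gamma_j$ be the smallest superset of $\Gamma_{j-1}$ that contains all neighbours of every site in $\Gamma_j\cap\mathcal T_j$. Then $\Gamma_j$ is an animal, and
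$$|\Gamma_j|\le|\Gamma_{j-1}|+D\,|\Gamma_j\cap\mathcal T_j|.\tag{4.8}$$
We claim that on $E_n$,
$$|\Gamma_j\cap\mathcal T_j|\le\frac{|\Gamma_j|}{2D}\qquad(0\le j\le k).\tag{4.9}$$

For $j\ge1$, Lemma 4.2 gives
$$m\,|\Gamma_j\cap\mathcal T_j|\le\sigma_{j\delta}(\Gamma_j)+N^j(\Gamma_j)\le(a+a_0)|\Gamma_j|,$$
and (4.9) follows from the choice of $m$.

For $j=0$, put $\mathcal C=\Gamma_0\cap\mathcal T_0$. Any site of $\mathcal T_0$ with a neighbour in $\mathcal C$ belongs to $\mathcal C$. So no particle enters $\mathcal C$ from outside during the topplings $w$. By Lemma 4.3(1),
$$\chi(\mathcal C)=\xi^w(\mathcal C)\le\xi(\mathcal C)\le\alpha|\Gamma_0|.$$
Thus at most $|\Gamma_0|/(4D)$ sites of $\mathcal C$ have capacity at least $b$. On $E_n$, at most $|\Gamma_0|/(4D)$ of them have capacity less than $b$. This proves (4.9).

Combining (4.8) and (4.9), on $E_n$ we have
$$|\Gamma_j|\le2^{j+1}|\Gamma|.\tag{4.10}$$

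*Step (3): catching up.* Fix $t\le T$. Put $y_{-1}=u_t$, and $y_j=u_t\vee v_{j\delta}$ for $0\le j\le k$. The sequence $(y_j)$ is non-decreasing. By (4.4), each $\xi^{y_j}$ is non-negative. By Lemma 4.4 we have $y_k=v_{k\delta}$, so $\xi^{y_k}=\sigma_{k\delta}$.

When we pass from $y_{j-1}$ to $y_j$, a particle can leave $\Gamma_j$ only from a site $x\in\Gamma_j$ that has a neighbour outside $\Gamma_j$. Such a site is not in $\mathcal T_j$. If $j=0$, then $w(x)=0$, so $y_0(x)=y_{-1}(x)$. If $j\ge1$, then Lemma 4.2 gives
$$y_j(x)-y_{j-1}(x)\le v_{j\delta}(x)-v_{(j-1)\delta}(x)\le N^j(x).$$
With the convention $N^0=0$, it follows that
$$\xi^{y_{j-1}}(\Gamma_{j-1})\le\xi^{y_{j-1}}(\Gamma_j)\le\xi^{y_j}(\Gamma_j)+N^j(\Gamma_j).$$
The first inequality uses non-negativity. We iterate over $j$ and apply (4.10). On $E_n$,
$$\eta_t(\Gamma)\le\sigma_{k\delta}(\Gamma_k)+\sum_{j=1}^kN^j(\Gamma_j)\le2^{k+1}(a+2a_0)\,|\Gamma|.$$
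This holds for all $t\le T$ and all animals with $|\Gamma|\ge n$. The first estimate follows, with $K=2^{k+1}(a+2a_0)$.

*Step (4): the number of jumps.* By Lemma 4.4 and (4.5),
$$\mathbb E[u_T(0)]\le\mathbb E[w(0)]+\int_0^T\mathbb E[\bar g(\sigma_s(0))]\,ds\le\mathbb E[w(0)]+\phi T.$$
Now build $\Gamma_0$ and $\mathcal C$ from $\Gamma=\{0\}$. Suppose $|\Gamma_0|=n$ and the event in (4.6) does not occur. The proof of (4.9) for $j=0$ still applies, and (4.8) gives $n\le1+n/2$. Hence $\mathbb P(|\Gamma_0|=n)\le2e^{-n}$ for $n\ge3$.

Using the same stacks, move the particles of $\xi$ in $B_{rn}$ one at a time until each has left $B_{rn}$. Let $W_n$ count these topplings, so that $\xi^{W_n}=0$ on $B_{rn}$. There are at most $\alpha|B_{rn}|$ such particles, and each follows a random walk. The exit time of a walk from $B_{rn}$ has second moment $O(n^4)$. So $\mathbb E[W_n(0)^2]$ is bounded by a polynomial in $n$ that does not depend on $\xi$.

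If $|\Gamma_0|=n$, then $\mathcal C\subset B_{rn}$, and we claim that $w\le W_n$ on $\mathcal C$. No particle enters $\mathcal C$ from outside, so we may consider the topplings of $w$ in $\mathcal C$ on their own. Just before the first one that exceeds $W_n$, the site concerned would be empty by (4.3), which is impossible. Since $0\in\mathcal C$ whenever $w(0)>0$, the Cauchy–Schwarz inequality gives
$$\mathbb E[w(0)]\le\sum_{n\ge1}\mathbb E[W_n(0)^2]^{1/2}\,\mathbb P(|\Gamma_0|=n)^{1/2}\le C.\qquad∎$$

## 5 Construction of the process

We work under Assumptions 1 and 2. The next result says that solutions of bounded density cannot be influenced from far away. It is proved in Section 6.

**Proposition 5.1 (Spread of infection).** *For all $a,T>0$ there are $\delta\in(0,1]$, $k\in\mathbb N$ with $k\delta\le T+1$, constants $c,C>0$, and events $(G_R)_{R\ge1}$ with the following properties. Each $G_R$ depends only on the point processes, and $\mathbb P(G_R^c)\le Ce^{-cR}$. Let $(\eta_t)$ and $(\eta'_t)$ be any two families that satisfy (2.1) at all sites of $B_R$, agree on $B_R$ at time $0$, and obey*
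$$\|\eta_{j\delta}\mathbb 1_{B_R}\|_{\lceil cR\rceil}\le a,\qquad\|\eta'_{j\delta}\mathbb 1_{B_R}\|_{\lceil cR\rceil}\le a\qquad(1\le j\le k).\tag{5.1}$$
*Then, on $G_R$, they agree on $B_{cR}$ throughout $[0,T]$.*

*Proof of Theorems 2.1 and 2.2.* Let $\|\eta\|\le\alpha$, and fix $T$. Apply Proposition 5.1 with $a=K(\alpha,T+1)$ and $R=n$ to the processes $\eta^n$ and $\eta^{n+1}$. By Proposition 4.1, condition (5.1) fails with probability at most $C'e^{-cn}$. So the two processes agree on $B_{cn}\times[0,T]$, except on an event of exponentially small probability.

By the Borel–Cantelli lemma, the path at each site is eventually independent of $n$. Equation (2.1) at a site involves only finitely many sites, so the limit is a solution.

Suppose $\sup_{t\le T}\|\eta_t\|_n>K$. This is witnessed by one time and one animal, so the same inequality holds for all sufficiently large approximations. Fatou's lemma therefore transfers both estimates of Proposition 4.1 to the limit. This proves Theorem 2.2(1). Since $\|f\|\le n\|f\|_n$, it also gives (2.2) and completes the proof of Theorem 2.1(1). Theorem 2.2(2) follows from Theorem 2.2(1) and Proposition 5.1, with the same choice of $a$.

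We turn to uniqueness. Almost surely, for all integers $a$ and $T$, the event $G_R$ occurs for all large integers $R$. Two solutions that satisfy (2.2) obey (5.1) for some integer $a$ and all $R$. If they start from the same configuration, they agree on $B_{cR}\times[0,T]$ for all large $R$. This proves Theorem 2.1(2).

As a limit of finite processes, the solution is an adapted and jointly measurable function of $\eta$ and the point processes. Let $\tau$ be a finite stopping time. The point processes shifted by $\tau$ are independent of the past and have the original law. The family $(\eta_{\tau+t})_{t\ge0}$ solves (2.1) for these shifted processes, starts in $\mathcal S$, and satisfies (2.2). Uniqueness now gives the strong Markov property.

Finally, Theorem 2.2(1), applied to a translate of $\eta$, shows that
$$\mathbb E\int_0^Tg(\eta_s(x))\,ds=\mathbb E[u_T(x)]<\infty\qquad\text{for every }x.$$
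A bounded local $f$ changes only at used atoms of finitely many sites. Compensating these atoms gives the martingale property. ∎

*Proof of Corollary 2.3.* Call the measure $\nu$. Its marginals have some finite exponential moment. Applying Lemma A.1 to a small multiple of $\eta$, we find $a'$ with $\nu(\|\eta\|_n>a')\le2e^{-n}$ for all $n$. In particular $\nu(\mathcal S)=1$.

Let $\eta\sim\nu$ and $R\in\mathbb N$. Let $\eta'_t$ be the zero-range process on $B_{R+r}$ with periodic boundary conditions, with the same initial values and the same point processes. It satisfies (2.1) on $B_R$. Its law at every time is the restriction of $\nu$, by the classical finite-volume computation [14].

Fix $\alpha$ and $T$, and apply Proposition 5.1 with $a=\max\{a',K(\alpha,T+1)\}$. As $R\to\infty$, the probability that $\eta_T$ and $\eta'_T$ differ on a given finite set has upper limit at most $\nu(\|\eta\|>\alpha)$. Letting $\alpha\to\infty$ shows that $\eta_T$ has law $\nu$. ∎

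## 6 Spread of infection through crowded sites

We now prove Proposition 5.1. Given $a$, choose an integer $m\ge16(a+a_0)$. We use the slices of Section 4.1, so $\delta=1/\bar g(m)$. We first treat a single slice $j$. Let $R\ge2r$ and $n=\lfloor R/(2r)\rfloor$.

A *slow chain* is a self-avoiding path $x_0,\dots,x_n$ of neighbouring sites, with $x_0\in B_{R/2}$, that has the following property. There are indices $1\le i_1<\dots<i_{\lceil n/2\rceil}\le n$ such that the sites $x_{i_1},x_{i_2},\dots$ carry slow atoms in slice $j$ at strictly decreasing times. Let $G(j,R)$ be the event that $\|N^j\|_n\le a_0$ and there is no slow chain.

**Lemma 6.1.** *We have $\mathbb P(G(j,R)^c)\le C_0e^{-n}$, where $C_0$ depends only on $d$ and $r$.*

*Proof.* Slow atoms occur at rate $\bar g(m)=1/\delta$. For $l$ given distinct sites, the expected number of $l$-tuples of slow atoms in the slice, one at each site and in a prescribed time order, is therefore $1/l!$. Summing over paths and over sets of indices, a slow chain exists with probability at most
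$$\frac{(2r(n+1)+1)^d\,D^n\,2^n}{\lceil n/2\rceil!}.$$
This decays faster than any exponential in $n$. Combining it with (4.1) proves the lemma. ∎

**Lemma 6.2.** *Let $(\eta_t)$ and $(\eta'_t)$ satisfy (2.1) on $B_R$ and agree on $B_R$ at time $(j-1)\delta$. Suppose that $\|\eta_{j\delta}\mathbb 1_{B_R}\|_n\le a$ and $\|\eta'_{j\delta}\mathbb 1_{B_R}\|_n\le a$. Then, on $G(j,R)$, they agree on $B_{R/2}$ throughout slice $j$.*

*Proof.* Say that $x\in B_R$ is *infected* at the first time $\theta(x)$ in the slice at which $\eta_t(x)\ne\eta'_t(x)$, if there is such a time.

At time $\theta(x)$, one of the two families uses an atom that the other does not use, and this atom belongs to $x$ or points to $x$. It cannot belong to $x$, because the families agree at $x$ just before. So it belongs to a neighbour $y$ at which they differ just before $\theta(x)$. If $y\in B_R$, then $y$ is infected and $\theta(y)<\theta(x)$.

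Suppose that some $x_0\in B_{R/2}$ is infected. Since $nr\le R/2$, we can trace the infection back for $n$ steps without leaving $B_R$. We obtain a path $x_0,\dots,x_n$ with
$$\theta(x_0)>\theta(x_1)>\dots>\theta(x_n),$$
which is therefore self-avoiding. For $1\le i\le n$, one of the two families uses an atom of $x_i$ at time $\theta(x_{i-1})$.

Join $x_0$ to the origin by a path in $B_{R/2}$ with at most $n+2$ sites. The union of the two paths is an animal $\Gamma\subset B_R$ with $n\le|\Gamma|\le4n$. By Lemma 4.2, each crowded site accounts for $m$ units of $\eta_{j\delta}+N^j$ or of $\eta'_{j\delta}+N^j$. So the number of sites of $\Gamma$ that are crowded for at least one of the families is at most
$$\frac{\eta_{j\delta}(\Gamma)+\eta'_{j\delta}(\Gamma)+2N^j(\Gamma)}{m}\le\frac{8n(a+a_0)}{m}\le\frac n2 .$$
Hence at least $\lceil n/2\rceil$ of the sites $x_1,\dots,x_n$ are crowded for neither family. At these sites, the atoms that passed on the infection are slow. They form a slow chain, which contradicts $G(j,R)$. ∎

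*Proof of Proposition 5.1.* Put $k=\lceil T/\delta\rceil$ and $c=2^{-k-2}/r$. For $R<1/c$ we take $G_R=\emptyset$, which is allowed if $C\ge e$. For $R\ge1/c$, put
$$R_j=2^{1-j}R,\qquad G_R=\bigcap_{j=1}^kG(j,R_j).$$
For $j\le k$ we have $\lfloor R_j/(2r)\rfloor\ge\lfloor4cR\rfloor\ge\lceil cR\rceil$. Lemma 6.1 therefore gives $\mathbb P(G_R^c)\le kC_0e^{-cR}$. Condition (5.1) allows us to apply Lemma 6.2 in slices $1,\dots,k$ in turn, with radius $R_j$ in slice $j$. So the two families agree on $B_{2^{-k}R}\supset B_{cR}$ throughout $[0,k\delta]$. ∎

## 7 Conservation of mass

In this section $\eta$ has a translation-invariant law with finite density $\rho$. The two lemmas below need only Assumption 1. We fix $t>0$, and write $A^\Lambda_t(x)$ for the number of arrivals at $x$ in the process $\eta^\Lambda$.

**Lemma 7.1.** *We have $\lim_{L\to\infty}\sup_{\Lambda,x}\mathbb P(A^\Lambda_t(x)>L)=0$, where $\Lambda$ ranges over finite sets.*

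*Proof.* By translation invariance we may take $x=0$. Use the construction of Section 4.2 with $\xi=\eta\mathbb 1_\Lambda$, and write $w^\Lambda$ for $w$.

Fix $b>0$. By Lemma 4.3(1), at most $\eta(B_n)/b$ sites $y$ have both $w^{B_n}(y)>0$ and $\chi(y)\ge b$. If $\Lambda+y\subset B_n$, then translation invariance and Lemma 4.3(2) give
$$\mathbb P(w^\Lambda(0)>0)=\mathbb P(w^{\Lambda+y}(y)>0)\le\mathbb P(w^{B_n}(y)>0).$$
Average over these $y$ and let $n\to\infty$. We obtain
$$\mathbb P(w^\Lambda(0)>0)\le\mathbb P(\chi(0)<b)+\rho/b.$$
By (4.5), the right-hand side is smaller than any given $\varepsilon$ if we take first $b$ and then $\phi$ large.

Since $u_t\le v_t$, the number $A_t^\Lambda(0)$ is at most the number of arrivals at $0$ during the topplings $w^\Lambda$, plus the number of arrivals at $0$ in $\sigma$ up to time $t$. If $w^\Lambda(0)=0$, the first number is at most $\chi(0)$. By Lemma 4.4 and (4.5), the second has mean
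$$\sum_yp(-y)\int_0^t\mathbb E[\bar g(\sigma_s(y))]\,ds\le\phi t.$$
Hence $\mathbb P(A^\Lambda_t(0)>L)\le\varepsilon+\mathbb P(\chi(0)>L/2)+2\phi t/L$, and this bound does not depend on $\Lambda$. ∎

We now label the particles. Give each particle of $\eta$ an independent discrete-time random walk with step law $p$, started from its initial site. When a site expels a particle, choose one of its particles uniformly and let it take the next step of its own walk. This does not change the law of $\eta^n$.

Let $Z_k(x)$ be the number of these walks, over all particles of $\eta$, that are at $x$ after $k$ steps. Its law does not depend on $x$, and its mean is $\rho$. We claim that
$$\varepsilon_M:=\sup_k\mathbb E\big[(Z_k(0)-M)^+\big]\longrightarrow0\qquad\text{as }M\to\infty.\tag{7.1}$$
The first $l$ particles of every site contribute to $Z_k(0)$ at most a sum of independent Bernoulli variables with total mean $l$. The other particles contribute a variable with mean $\mathbb E[(\eta(0)-l)^+]$. So $\varepsilon_M\le(l+l^2)/M+\mathbb E[(\eta(0)-l)^+]$ for every $l$, which proves (7.1).

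For fixed $k$ we also have
$$\mathbb E\big[\text{number of walks started in }B_n\text{ that are outside }B_n\text{ after }k\text{ steps}\big]=o(|B_n|).\tag{7.2}$$
Let $\pi_n(\ell)|B_n|$ be the expected number of particles of $\eta^n$ that have taken at least $\ell$ steps by time $t$.

**Lemma 7.2.** *We have $\lim_{\ell\to\infty}\limsup_{n\to\infty}\pi_n(\ell)=0$.*

*Proof.* Let $Y_k(x)$ be the number of particles of $\eta^n$ that take their $k$th step by time $t$ and land at $x$ with that step. Then $Y_k(x)\le Z_k(x)$ and $\sum_{k\ge1}Y_k(x)=A^{B_n}_t(x)$. For $1\le k\le\ell$, (7.2) gives
$$\pi_n(\ell)\le\frac1{|B_n|}\sum_{x\in B_n}\mathbb E[Y_k(x)]+o(1)\le\frac1{|B_n|}\sum_{x\in B_n}\mathbb E[Y_k(x)\wedge M]+\varepsilon_M+o(1).$$
The average of $Y_k(x)\wedge M$ over $1\le k\le\ell$ is at most $M\wedge(A_t^{B_n}(x)/\ell)$. Therefore
$$\limsup_{n\to\infty}\pi_n(\ell)\le\sup_{\Lambda,x}\mathbb E\big[M\wedge(A^\Lambda_t(x)/\ell)\big]+\varepsilon_M.$$
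The first term tends to $0$ as $\ell\to\infty$, by Lemma 7.1. We then let $M\to\infty$ and use (7.1). ∎

*Proof of Theorem 2.4.* In case (a), the number of arrivals at a site increases with $\Lambda$, and its limit is finite by Lemma 7.1. In case (b), finiteness follows from Theorem 2.1.

For fixed $M$, the expectation $\mathbb E[\eta^\Lambda_t(0)\wedge M]$ tends to $\mathbb E[\eta_t(0)\wedge M]$ as $R\to\infty$, uniformly over finite $\Lambda\supset B_R$. This follows from monotonicity in case (a), and from Theorem 2.2(2) and dominated convergence in case (b). By translation invariance,
$$\mathbb E[\eta_t(0)\wedge M]=\lim_{n\to\infty}\frac1{|B_n|}\sum_{x\in B_n}\mathbb E[\eta^n_t(x)\wedge M].\tag{7.3}$$
The expected total mass of $\eta^n_t$ is $\rho|B_n|$. Hence $\mathbb E[\eta_t(0)]\le\rho$.

For the reverse inequality, let $\eta^{n,\ell}_t(x)$ count the particles at $x$ that have taken fewer than $\ell$ steps. By (7.2),
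$$\frac1{|B_n|}\sum_{x\in B_n}\mathbb E[\eta^{n,\ell}_t(x)]\ge\rho-\pi_n(\ell)-o(1).$$
Put $V_\ell(x)=\sum_{k=0}^{\ell-1}Z_k(x)$, which is integrable. Since $\eta^{n,\ell}_t(x)$ is at most both $\eta^n_t(x)$ and $V_\ell(x)$, we have
$$\eta^{n,\ell}_t(x)\le\eta^n_t(x)\wedge M+(V_\ell(x)-M)^+.$$
Together with (7.3), this gives
$$\mathbb E[\eta_t(0)]\ge\rho-\limsup_{n\to\infty}\pi_n(\ell)-\mathbb E\big[(V_\ell(0)-M)^+\big].$$
Let $M\to\infty$ and then $\ell\to\infty$. Lemma 7.2 completes the proof. ∎

## A Appendix

### A.1 Random fields on animals

**Lemma A.1.** *Let $f\ge0$ be a random field with $\mathbb E[e^{f(\Gamma)}]\le e^{\beta|\Gamma|}$ for all finite $\Gamma$. Then*
$$\mathbb P(\|f\|_n>\beta+1+2\log D)\le2e^{-n}.$$

*Proof.* An animal of size $k$ is the range of a walk of $2(k-1)$ steps around a spanning tree. So there are at most $D^{2k}$ such animals. By Markov's inequality, each has $f(\Gamma)>(\beta+1+2\log D)k$ with probability at most $D^{-2k}e^{-k}$. Now sum over $k\ge n$. ∎

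### A.2 Domination by the product measure

**Lemma A.2.** *Let $\sigma_t$ be a zero-range process with rates $\bar g$. Suppose that $\sigma_0$ is almost surely finite and that $\sigma_0\le\chi$ for some $\chi\sim\nu_\phi$. Then $\mathbb E[f(\sigma_t)]\le\mathbb E[f(\chi)]$ for every non-negative, non-decreasing local function $f$.*

*Proof.* Consider the process with rates $\bar g$ on $B_n$ with periodic boundary conditions. Its jump matrix is doubly stochastic, so the restriction of $\nu_\phi$ is invariant [14]. Since $\bar g$ is non-decreasing, the dynamics preserves order. The inequality therefore holds for the periodic process started from $\sigma_0\mathbb 1_{B_n}$, once $n$ is large enough for $f$ to depend only on $B_n$.

Drive this process and $\sigma$ by the same point processes. They coincide up to time $t$ if all particles of $\sigma$ stay in $B_n$ until then. Almost surely this happens for all large $n$, so Fatou's lemma gives the result. ∎

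### A.3 The state space in one dimension

**Proposition A.3.** *Let $d=1$ and $\eta\notin\mathcal S$. There are a nearest-neighbour law $p$ and a non-decreasing $g$ such that, for every $t>0$, the number of departures from $0$ in $\eta^n$ up to time $t$ tends to infinity almost surely as $n\to\infty$.*

*Proof.* By reflection we may assume that $\sup_{n\geq1}\eta([-n,0])/n=\infty$. Take $p(1)=1$. For each $k\geq1$, choose $n_k$ such that $I_k=[-n_k,0]$ satisfies $\eta(I_k)\ge k(n_k+2)$. Put $J_k=(n_k+1)\eta(I_k)$, and choose a non-decreasing $g$ with $g(k)\ge kJ_k$ for all $k$.

In the process $\eta^{I_k}$, the sites of $I_k$ make at most $J_k$ jumps in total. Until $k$ particles have left through $0$, some site of $I_k$ holds more than $k$ particles. During this period, jumps from $I_k$ occur at rate at least $g(k)$. So the $k$th departure from $0$ happens after an expected time of at most $J_k/g(k)\le1/k$.

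The number of departures increases with the volume. Its limit at time $t$ is therefore at least $k$ with probability at least $1-1/(kt)$. Letting $k\to\infty$ completes the proof. ∎
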